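\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Id}{\hookrightarrow}
\newcommand{\eps}{\mathbin{\tilde{\otimes}_\varepsilon}}
\newcommand{\cotype}{\mathbf{C_2}}
\newcommand{\concave}{\mathbf{M_{(2)}}}
\theoremstyle{plain}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{density}[lemma]{Density Lemma}
\numberwithin{equation}{section}

\begin{document}
\title{\bf A direct proof of the interpolation formula for injective tensor
products of vector-valued Banach function spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Defant and Michels on the complex
interpolation of the spaces $X_j(E_j)\eps Y_j(F_j)$. An orthogonal projection
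in an $L_2$-space takes the place of Kouba's estimate, of the
Maurey--Rosenthal factorization and of the reduction to finite dimensions.
\end{abstract}

Our subject is the following result of Defant and Michels \cite{DM}.

\begin{theorem}
Fix $0<\theta<1$ and $2$-concave real Banach function spaces
$X_0(\mu)$, $X_1(\mu)$, $Y_0(\nu)$, $Y_1(\nu)$. Suppose that $[E_0,E_1]$ and
$[F_0,F_1]$ are couples of complex Banach spaces with dense intersections, each
of which consists either of two spaces whose duals have type~$2$, or of two
copies of one space of cotype~$2$. Then, with equivalent norms,
\[
[X_0(E_0)\eps Y_0(F_0),X_1(E_1)\eps Y_1(F_1)]_\theta
=[X_0(E_0),X_1(E_1)]_\theta\eps[Y_0(F_0),Y_1(F_1)]_\theta .
\]
\end{theorem}

Kouba \cite{Kou} had settled the cases in which each factor is a couple of
scalar function spaces or of spaces with type~$2$ duals. He works with
interpolation families of finite-dimensional spaces and uses the Wiener--Masani
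theorem to extend Pisier's factorization of analytic functions \cite{Pi92}.
Defant and Michels also pass to finite dimensions. There they combine Kouba's
type~$2$ estimate with a vector-valued Maurey--Rosenthal theorem, following an
idea of \cite{Pi90}, and interpolate the resulting diagonal operators by means
of powers of lattices. None of these tools is needed below.

All our assumptions enter through cotype~$2$ and the quantity
\begin{equation}\label{kdef}
k_\theta[A_0,A_1]:=\sup_n
\norm{G_n([A_0,A_1]_\theta)\Id[G_n(A_0),G_n(A_1)]_\theta},
\end{equation}
where $G_n(A)$ is $A^n$ with the norm $(\E\norm{\sum_k g_kx_k}^2)^{1/2}$ and
the $g_k$ are independent standard complex Gaussian variables. Call a couple
with dense intersection \emph{Gaussian} if both spaces have cotype~$2$ and
\eqref{kdef} is finite. We prove the formula for any two Gaussian couples; the
heart of the matter is Proposition~\ref{main}. That the couples of the theorem
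are Gaussian follows quickly from Calder\'on's formula.

Several ideas are borrowed. The plan of factoring a tensor through a Hilbert
space and controlling $2$-summing operators by Gaussian sums is Kouba's
\cite[3.2--3.4]{Kou}. Relation \eqref{local} comes from the classical
wandering subspace argument \cite{Hal,Hel}, which also underlies the
Wiener--Masani theorem. The exchange of random sums and lattice norms in
Section~3 goes back to Maurey \cite[1.d.6]{LT} and occurs in
\cite[Lemma~5]{DM}. What seems to be new is the use of \eqref{kdef} as a common
hypothesis, and the application of the wandering subspace argument directly to
a measure given by the Hahn--Banach theorem. Like the earlier proofs, ours
quotes Pisier's factorization theorem, which involves no interpolation.

\section*{Preliminaries}

For $x=(x_1,\dots,x_n)\in A^n$ put
$w_2(x):=\sup\{\norm{\sum_k\alpha_kx_k}:\sum_k|\alpha_k|^2\le1\}$.
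Let $\cotype(A)$ be the least $c$ such that
$(\sum_k\norm{x_k}^2)^{1/2}\le c\norm{x}_{G_n(A)}$ for all $n$ and $x$. It is
finite exactly when $A$ has cotype~$2$ \cite[Chapter~12]{DJT}.

A Banach function space $X(\mu)$, with $\mu$ complete and $\sigma$-finite, is a
Banach lattice which is an ideal in $L_0(\mu)$ and contains the characteristic
functions of all sets of finite measure. The space $X(E)$ consists of the
strongly measurable $E$-valued functions $x$ with $\norm{x(\cdot)}_E\in X$.
That $X$ is $2$-concave means
$(\sum_k\norm{v_k}^2)^{1/2}\le\concave(X)\norm{(\sum_k|v_k|^2)^{1/2}}$
for all finite families in $X$. Such an $X$ is $\sigma$-order continuous
\cite[1.a.5, 1.a.7]{LT}. Hence the simple functions with support of finite
measure and values in a given dense subspace of $E$ are dense in $X(E)$.

For a couple $[A_0,A_1]$ we write $A_\Delta=A_0\cap A_1$ and
$A_\theta=[A_0,A_1]_\theta$, and we call the couple \emph{regular} if $A_\Delta$
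is dense in both spaces. Let $S$ be the strip $0\le\operatorname{Re}z\le1$, and
put $A_z:=A_{\operatorname{Re}z}$ for $z\in\partial S$. Calder\'on's space
$\FF(A_0,A_1)$ consists of the bounded continuous $f:S\to A_0+A_1$ which are
analytic in the interior and satisfy $f(j+i\,\cdot)\in C_0(\mathbb R,A_j)$ for
$j=0,1$. Its norm is $\sup_{z\in\partial S}\norm{f(z)}_{A_z}$, and $A_\theta$
is its quotient under $f\mapsto f(\theta)$. We use the following standard facts.

\begin{itemize}
\item[(P1)] Finite sums of functions $\psi(\cdot)x$, with $\psi\in\FF(\C,\C)$
and $x\in A_\Delta$, are dense in $\FF(A_0,A_1)$. In particular $A_\Delta$ is
dense in $A_\theta$ \cite[4.2.2, 4.2.3]{BL}.

\item[(P2)] A bilinear map $A_\Delta\times B_\Delta\to C_\Delta$ which is
contractive for the norms of $A_j,B_j,C_j$ when $j=0,1$ is also contractive
when $j=\theta$ \cite[4.4.1]{BL}.

\item[(P3)] For a regular couple, the unit ball of $(A_\theta)'$ is the closure
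in $A_0'+A_1'=(A_\Delta)'$ of the unit ball of $[A_0',A_1']_\theta$
\cite[pp.~227--231]{KPS}; see also \cite[Section~2]{Cw}.

\item[(P4)] (Calder\'on's formula \cite[13.6]{Cal}.) If $X_0,X_1$ are
$\sigma$-order continuous, then $[X_0(E_0),X_1(E_1)]_\theta=X_\theta(E_\theta)$
isometrically for every couple $[E_0,E_1]$. Here $X_\theta$ is the Banach
function space $X_0^{1-\theta}X_1^\theta$, which equals $X_0$ if $X_0=X_1$.

\item[(P5)] There is a universal $\kappa$ with
$\norm{x}_{G_n(E)}\le\kappa\,\E\norm{\sum_kg_kx_k}$ (Kahane's inequality).
If $E'$ has type~$2$, then $E$ has cotype~$2$ and is $K$-convex: the maps
$L_2(E)\to G_n(E)$, $\xi\mapsto(\E\,\bar g_k\xi)_{k\le n}$, are bounded
uniformly in $n$. See \cite[11.10]{DJT} and \cite[Section~10]{vN}.

\item[(P6)] (Pisier's factorization theorem \cite[4.1]{Pi86}, for finite rank
operators.) If $A$ and $B$ have cotype~$2$, there is a constant $c$ such that
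every $T\in A\otimes B$ is a finite sum $\sum_kx_k\otimes y_k$ with
$w_2(x)\,w_2(y)\le c\norm{T}_\varepsilon$.
\end{itemize}

From now on $[A_0,A_1]$ and $[B_0,B_1]$ are regular couples, and
\[
Z_j:=A_j\eps B_j\quad(j=0,1),\qquad Z_\theta:=[Z_0,Z_1]_\theta,\qquad
D:=A_\Delta\otimes B_\Delta .
\]
For $j=0,\theta,1$, an element of $A_j\eps B_j$ is a weak$^*$-to-weak continuous
operator $B_j'\to A_j$. It is determined by its action on
$V:=(B_0+B_1)'=B_0'\cap B_1'$, which is weak$^*$ dense in $B_j'$. Thus all
three tensor products embed continuously in $\LL(V,A_0+A_1)$, and it is there
that we compare them.

\section{The density lemma}

We shall compare norms on $D$, so we need $D$ to be dense in $Z_\theta$. Such a
density is used without details in the proof of \cite[Lemma~2]{DM}. It requires
an argument, since a subspace can be dense in both spaces of a couple without
being dense in the interpolation space. Ours uses the classical diagonalization
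of Hilbert couples.

\begin{density}\label{dense}
If $A_0,A_1,B_0,B_1$ have cotype~$2$, then $D$ is dense in $Z_\Delta$, and
hence in $Z_\theta$.
\end{density}

\begin{proof}
Let $T\in Z_\Delta$ and $j\in\{0,1\}$. Write $T=\sum_iT_i$ with
$T_i\in A_j\otimes B_j$ and $\sum_i\norm{T_i}<\infty$. By (P6),
$T_i=\sum_kx_{ik}\otimes y_{ik}$, where the $w_2$-norms of $(x_{ik})_k$ and
$(y_{ik})_k$ are square summable in $i$. So $e_{ik}\mapsto x_{ik}$ defines a
bounded operator $R:\ell_2\to A_j$, the series
$U=\sum_i\sum_ke_{ik}\otimes y_{ik}$ converges in $\ell_2\eps B_j$, and $T=RU$.
Therefore $T\in H_j\eps B_j$, where $H_j=R(\ell_2)\subset A_j$ is a separable
Hilbert space under the quotient norm. Projecting orthogonally, we may replace
$H_j$ by the closure of $T(V)$ in $H_j$. The couple $[H_0,H_1]$ is then regular.

Give $H_\Delta$ the sum of the two inner products, and let $0\le W\le1$ be the
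operator representing the first one. Neither $0$ nor $1$ is an eigenvalue of
$W$. So its spectral subspaces for the sets $\{t:4^r\le(1-t)/t<4^{r+1}\}$,
$r\in\mathbb Z$, span a dense subspace of $H_\Delta$. They are mutually
orthogonal in both $H_0$ and $H_1$, and on the $r$-th one
$2^r\norm{h}_{H_0}\le\norm{h}_{H_1}\le2^{r+1}\norm{h}_{H_0}$. Choosing an
$H_0$-orthonormal basis in each, we get a sequence $(h_i)$ in $H_\Delta$ which
is an unconditional basis of both $H_0$ and $H_1$.

Its partial sum projections $\Pi_n$ on the two spaces agree on $H_\Delta$ and
tend strongly to the identity. Hence $\Pi_nT\to T$ in $H_j\eps B_j$, and so in
$Z_j$, for both $j$. Finally $\Pi_nT=\sum_{i\le n}h_i\otimes y_i$ with uniquely
determined $y_i$, which lie in both $B_0$ and $B_1$. Thus $\Pi_nT\in D$.
Density in $Z_\theta$ follows from (P1).
\end{proof}

\section{The Hilbert space estimate}

For a Gaussian couple put $c_A:=k_\theta[A_0,A_1]\cdot\max_{j=0,1}\cotype(A_j)$.

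\begin{prop}\label{main}
Let $[A_0,A_1]$ and $[B_0,B_1]$ be Gaussian. Then
$A_\theta\otimes B_\theta\subset Z_\theta$, and for all $x\in A_\theta^n$ and
$y\in B_\theta^n$
\[
\Big\|\sum_kx_k\otimes y_k\Big\|_{Z_\theta}\le c_A\,c_B\,w_2(x)\,w_2(y).
\]
\end{prop}

We first recall the well-known fact that, in a space of cotype~$2$, Gaussian
sums dominate all orthonormal sums.

\begin{lemma}\label{orth}
Let $A$ have cotype~$2$, and let $e_1,\dots,e_n\in L_2(m)$ be mutually
orthogonal with common norm $\rho$. Then for $x\in A^n$
\[
\int\Big\|\sum_ke_kx_k\Big\|^2dm\le\rho^2\,\cotype(A)^2\,\norm{x}_{G_n(A)}^2 .
\]
\end{lemma}

\begin{proof}
We may assume that $\rho=1$ and, by approximation and Gram--Schmidt, that the
$e_k$ are simple. Say $e_k$ takes the value $e_k(i)$ on the $i$-th of finitely
many disjoint sets of measures $m_i$, and vanishes elsewhere. The matrix
$u_{ik}=\sqrt{m_i}\,e_k(i)$ has orthonormal columns, so the variables
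$\sum_ig_iu_{ik}$ are again independent standard Gaussians. The integral equals
\[
\sum_i\Big\|\sum_ku_{ik}x_k\Big\|^2
\le\cotype(A)^2\,\E\Big\|\sum_ig_i\sum_ku_{ik}x_k\Big\|^2
=\cotype(A)^2\,\norm{x}_{G_n(A)}^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{main}]
If $f\in\FF(A_0,A_1)$ and $h\in\FF(B_0,B_1)$, the pointwise product $f\otimes h$
belongs to $\FF(Z_0,Z_1)$ and has norm at most $\norm f\,\norm h$. This is clear
for the functions in (P1) and follows in general by density. The inclusion is
thus proved. For the estimate, fix $\varphi\in(Z_\theta)'$ with
$\norm\varphi\le1$.

\medskip\noindent\emph{Step 1: a measure and a projection.} The set
\[
K:=\{(z,a,b):z\in\partial S,\ a\in A_z',\ b\in B_z',\ \norm a\le1,\ \norm b\le1\}
\]
is locally compact when the balls carry their weak$^*$ topologies. Sending $u$
to the function $\langle u(z),a\otimes b\rangle$ embeds $\FF(Z_0,Z_1)$
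isometrically in $C_0(K)$. By the Hahn--Banach and Riesz theorems, the functional
$u\mapsto\varphi(u(\theta))$ is given by a complex measure on $K$ whose
variation $m$ satisfies $m(K)\le1$. With $\hat f:=\langle f(z),a\rangle$ and
$\hat h:=\langle h(z),b\rangle$ we obtain
\[
|\varphi(f(\theta)\otimes h(\theta))|\le\norm{\hat f}_{L_2(m)}\norm{\hat h}_{L_2(m)} .
\]
Let $N$ be the closure of $\{\hat f:f(\theta)=0\}$ in $L_2(m)$. Define a linear
map $P:A_\theta\to L_2(m)$ by taking $P(f(\theta))$ to be the orthogonal
projection of $\hat f$ onto $N^\perp$. Then
$\norm{Pv}=\inf\{\norm{\hat f}_{L_2(m)}:f(\theta)=v\}$. If $Q$ is the
corresponding map on $B_\theta$, it follows that
$|\varphi(\sum_kx_k\otimes y_k)|\le\sum_k\norm{Px_k}\,\norm{Qy_k}$.
By Cauchy--Schwarz and symmetry it is enough to show that
\begin{equation}\label{summing}
s:=\Big(\sum_k\norm{Px_k}^2\Big)^{1/2}\le c_A\,w_2(x).
\end{equation}
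Neither side changes when a unitary matrix is applied to $(x_1,\dots,x_n)$, so we
may assume that the $Px_k$ are mutually orthogonal. After discarding those which
vanish, we have $Px_k=s_ke_k$ with $s_k>0$ and $(e_k)$ orthonormal.

\medskip\noindent\emph{Step 2: the $e_k$ are orthogonal over every part of the
boundary.} The function
\[
\zeta(z):=\frac{e^{i\pi z}-e^{i\pi\theta}}{e^{i\pi z}-e^{-i\pi\theta}}
\]
is bounded and analytic on $S$, vanishes at $\theta$, and maps $\partial S$
homeomorphically onto the unit circle minus two points. Each $e_k$ is a limit of
functions $\hat f$. For $r\ge1$ the function $\zeta^rf$ vanishes at $\theta$, so
$\zeta^re_k\in N$. Since $e_l\perp N$, we get $\int\zeta^re_k\bar e_l\,dm=0$ for
all $k,l$ and $r\ge1$. Conjugating and exchanging $k$ and $l$ gives the same for
$r\le-1$. Thus the image of $e_k\bar e_l\,dm$ under $\zeta$ has the Fourier
coefficients of $\delta_{kl}$ times normalized arc length. Consequently, for
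every Borel set $I\subset\partial S$,
\begin{equation}\label{local}
\int_{\{z\in I\}}e_k\bar e_l\,dm=\delta_{kl}\,\omega(I),
\end{equation}
where $\omega(I)$ is the normalized length of $\zeta(I)$.

\medskip\noindent\emph{Step 3: the estimate.} Let $c>k_\theta[A_0,A_1]$. Since
$\E\norm{\sum_kg_ks_kx_k}^2\le w_2(x)^2\,\E\sum_k|g_k|^2s_k^2=w_2(x)^2s^2$,
there is $f=(f_1,\dots,f_n)\in\FF(G_n(A_0),G_n(A_1))$ with
\[
f_k(\theta)=s_kx_k,\qquad\norm f\le c\,s\,w_2(x).
\]
As $e_k\perp N$, we have $\int\hat f_k\bar e_k\,dm=\int P(s_kx_k)\bar e_k\,dm=s_k^2$.
Therefore
\begin{equation}\label{chain}
s^2=\int\Big\langle\sum_k\bar e_kf_k(z),a\Big\rangle\,dm
\le\Big(\int\Big\|\sum_k\bar e_kf_k(z)\Big\|_{A_z}^2dm\Big)^{1/2}
\le\max_j\cotype(A_j)\cdot\norm f .
\end{equation}
To see the last inequality, replace $f$ by a step function with values of norm
at most $\norm f$, constant on each set $I$ of a finite Borel partition of the
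two boundary lines. By \eqref{local} and Lemma~\ref{orth}, the set $\{z\in I\}$
contributes at most $\omega(I)\max_j\cotype(A_j)^2\norm f^2$ to the integral, and
the numbers $\omega(I)$ add up to $1$. On $\partial S$ the function $f$ is a
uniform limit of such step functions, so \eqref{chain} holds. Dividing by $s$ and
letting $c$ decrease to $k_\theta[A_0,A_1]$ gives \eqref{summing}.
\end{proof}

\section{The function space case}

\begin{prop}\label{examples}
{\rm(a)} A regular couple $[E_0,E_1]$ is Gaussian if $E_0=E_1$ has cotype~$2$, or
if $E_0'$ and $E_1'$ have type~$2$.

{\rm(b)} If $[E_0,E_1]$ is Gaussian and $X_0(\mu),X_1(\mu)$ are $2$-concave, then
$[X_0(E_0),X_1(E_1)]$ is Gaussian.
\end{prop}

Part (b) rests on the following comparison of two norms on $X(E)^n$.

\begin{lemma}\label{exchange}
For a Banach function space $X$, a Banach space $E$ and $x\in X(E)^n$ we have
$\norm{x}_{X(G_n(E))}\le\kappa\,\norm{x}_{G_n(X(E))}$. If $X$ is $2$-concave,
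then also $\norm{x}_{G_n(X(E))}\le\concave(X)\,\norm{x}_{X(G_n(E))}$.
\end{lemma}

\begin{proof}
For square integrable scalar random variables $\xi_1,\dots,\xi_n$ put
$v:=\norm{\sum_k\xi_kx_k(\cdot)}_E$. If the $\xi_k$ take finitely many values, then
\[
\norm{\E v}_X\le(\E\norm v_X^2)^{1/2}\le\concave(X)\,\norm{(\E v^2)^{1/2}}_X ,
\]
first by the triangle inequality and then, if $X$ is $2$-concave, by the
definition of $\concave(X)$. The three norms are seminorms in $(\xi_k)$, each
bounded by $\sum_k\norm{\xi_k}_2\norm{x_k}_{X(E)}$. So the inequalities persist
for $\xi_k=g_k$. It remains to apply Kahane's inequality pointwise to $\E v$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{examples}]
(a) The first case is trivial. In the second, $E_0$ and $E_1$ have cotype~$2$ by
(P5). Interpolating the maps in (P5) gives uniformly bounded maps
\[
L_2(E_\theta)=[L_2(E_0),L_2(E_1)]_\theta\longrightarrow[G_n(E_0),G_n(E_1)]_\theta ,
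\]
and these send $\sum_kg_kx_k$ to $(x_k)$. Hence $k_\theta[E_0,E_1]<\infty$.

(b) Put $A_j:=X_j(E_j)$. Simple $E_\Delta$-valued functions show that this couple
is regular. By $2$-concavity and Lemma~\ref{exchange},
\[
\Big(\sum_k\norm{x_k}_{A_j}^2\Big)^{1/2}
\le\concave(X_j)\,\cotype(E_j)\,\norm{x}_{X_j(G_n(E_j))}
\le\kappa\,\concave(X_j)\,\cotype(E_j)\,\norm{x}_{G_n(A_j)},
\]
so $A_j$ has cotype~$2$. Now (P4), Lemma~\ref{exchange} and the assumption on
$[E_0,E_1]$ give
\begin{align*}
G_n(A_\theta)=G_n(X_\theta(E_\theta))
&\Id X_\theta(G_n(E_\theta))
\Id X_\theta\big([G_n(E_0),G_n(E_1)]_\theta\big)\\
&=[X_0(G_n(E_0)),X_1(G_n(E_1))]_\theta
\Id[G_n(A_0),G_n(A_1)]_\theta .
\end{align*}
The three inclusions have norms at most $\kappa$, $k_\theta[E_0,E_1]$ and
$\max_j\concave(X_j)$, independently of $n$.
\end{proof}

\section{The proof of the theorem}

By Proposition~\ref{examples}, the couples $A_j=X_j(E_j)$ and $B_j=Y_j(F_j)$ are
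Gaussian. We show that $Z_\theta=A_\theta\eps B_\theta$ for any two Gaussian
couples.

Interpolating the inclusions $G_n(A_j)\Id\ell_2^n(A_j)$ and using \eqref{kdef},
we find $\cotype(A_\theta)\le c_A$, and likewise $\cotype(B_\theta)\le c_B$. So
(P6) applies to $A_\theta$ and $B_\theta$, with some constant $c$, and
Proposition~\ref{main} yields
\[
\norm T_{Z_\theta}\le c\,c_A\,c_B\,\norm T_{A_\theta\eps B_\theta},\qquad T\in D.
\]

For the converse, apply (P2) to the map $Z_\Delta\times V\to A_\Delta$,
$(T,b)\mapsto Tb$. It gives $\norm{Tb}_{A_\theta}\le\norm T_{Z_\theta}$ for all
$b\in V$ in the unit ball of $[B_0',B_1']_\theta$. If $T\in D$, then $b\mapsto Tb$
is continuous from $(B_\Delta)'$ to $A_\theta$. By (P1) and (P3) the inequality
therefore extends to the unit ball of $(B_\theta)'$, that is,
\[
\norm T_{A_\theta\eps B_\theta}\le\norm T_{Z_\theta},\qquad T\in D.
\]

The two norms are thus equivalent on $D$. This space is dense in
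$A_\theta\eps B_\theta$ by (P1), and in $Z_\theta$ by the Density
Lemma~\ref{dense}. Since both Banach spaces are continuously embedded in
$\LL(V,A_0+A_1)$, they coincide. \qed

\end{document}
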